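\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\\[1mm]}

\begin{document}
\title{Convergence to equilibrium for a class of infinite particle systems with Brownian dynamics and Lennard-Jones type interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the long-time behavior of infinitely many Brownian particles in $\R^d$, $d\ge2$, whose pair potential has a repulsive power-law core and an integrable tail of either sign. The Lennard-Jones potential is included. The initial state is an arbitrary ergodic point process of intensity $\rho$ with finite free energy and a moment condition on the particle numbers. For every solution obtained as a limit of periodic systems, we prove that the specific free energy converges to its minimum at density $\rho$. Hence all limit points are Gibbs measures for the single chemical potential which belongs to $\rho$. There is no restriction on temperature or density, and phase coexistence is allowed. In finite volume, the relative entropy per particle of a macroscopically homogeneous state becomes small after a time which does not depend on the size of the system.
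\end{abstract}

\section{Introduction}
The basic model for a suspension of interacting particles is the system of overdamped Langevin equations
\begin{equation}\label{sde}
dx_i=-\sum_{j\ne i}\nabla\phi(x_i-x_j)\,dt+\sqrt2\,dB_i ,
\end{equation}
where the $B_i$ are independent Brownian motions in $\R^d$ and $\phi$ is the pair potential divided by the temperature. The standard choice in applications is the Lennard-Jones potential $\phi(x)=4\beta(|x|^{-12}-|x|^{-6})$.

In a typical experiment, a large sample is prepared in a homogeneous state of density $\rho$, for instance at another temperature, and is then left to itself. Thermodynamics predicts that its free energy per volume decreases to the equilibrium value $f(\rho)$, and that pressure and chemical potential become uniform. This should hold even if the sample separates into different phases. The present paper is concerned with the derivation of this prediction from \eqref{sde}.

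The infinite system was introduced by Lang \cite{Lang}, who constructed it in equilibrium for smooth potentials and identified its reversible measures as canonical Gibbs measures. For singular potentials, the equilibrium process is obtained from Dirichlet forms \cite{Osada,AKR} or from finite systems \cite{GKR}, and its ergodicity is characterized in \cite{AKR}. Out of equilibrium, Fritz \cite{Fritz} constructed the dynamics for smooth finite-range potentials and $d\le4$. In that setting, translation invariant stationary states of finite entropy are canonical Gibbs measures \cite{FRZ}. For particles without interaction, the decay of the specific entropy is studied in \cite{EHJM}. We are not aware of a theorem which gives convergence to equilibrium for the interacting system \eqref{sde} from general initial states, at arbitrary temperature and density.

The classification of stationary states cannot decide this question. The free energy method of Holley \cite{Holley} shows at best that the system is close to {\em some} equilibrium in every bounded region. But the number of particles is conserved, so distant regions might end up at different pressures. The limit would be a mixture of Gibbs measures which is stationary, has the correct mean density, and has a free energy strictly above $f(\rho)$. A second difficulty is that the local density is unbounded. The free energy bounds the stress only in $L^1$, and energy could concentrate on small sets. Such a priori bounds are also the delicate point in the theory of hydrodynamic limits for \eqref{sde}; see Varadhan \cite{Var} for $d=1$, and the conditional result of Uchiyama \cite{Uch} for $d\ge2$ together with its discussion in \cite{FLR}.

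We exclude both scenarios. The total dissipation per volume is finite. Hence, up to time $T$, mass moves only over distances $o(\sqrt T)$, while at suitable times of order $T$ the forces are balanced over distances $\sqrt T$. Comparing the two scales identifies the pressure. This requires a bound on the stress in $L^a$ for some $a>1$, uniformly in $T$.

To obtain it, we test the conservation law with its own potential. This is the device of the $L^2$ duality estimate for diffusion systems; see \cite{PS}, and \cite[Lemma 2]{BR} for nonlinear diffusion. Since the stress is a matrix, we replace the $H^{-1}$ norm by a transport cost, as in Serre's compensated integrability \cite{Serre}. We add a barycentric term, of the type studied in \cite{GJ}, to control the attractive forces. The necessary ellipticity of the stress comes from an instability: a particle which is compressed only along a hyperplane escapes sideways. The comparison of local densities follows the one-block and two-block scheme of \cite{GPV,Var}, with a test field of the kind used for compressible fluids in \cite{Lions}. Virial theorems for Gibbs measures go back at least to \cite{Var,Uch}; we prove the version that we need.

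Section \ref{S2} contains the main results and their proofs. The proofs of three lemmas on finite configurations are collected in the Appendix.

\section{The particle system with singular pair forces}\label{S2}
\subsection{Relaxation in infinite and in finite volume}
Let $d\ge2$ and $\phi(x)=\varphi(|x|)$ with $\varphi\in C^2(0,\infty)$. We assume that there are $s\ge q>d$, $r_0\in(0,1]$ and $c_0,C_0>0$ such that
\begin{equation}\label{H}
|\varphi(r)|+r|\varphi'(r)|+r^2|\varphi''(r)|\le C_0\psi(r)\ \ (r>0),\qquad
-\varphi'(r)\ge c_0r^{-s-1}\ \ (r\le r_0),
\end{equation}
where $\psi(r)=r^{-s}+r^{-q}$. This covers the Lennard-Jones potential for every $\beta>0$ if $d\le5$. We set
\[
m=1+s/d>2 .
\]
A configuration is a locally finite set $\omega\subset\R^d$, identified with its counting measure. For $x\in\omega$, $z\in\Z^d$ and $\square_z=z+[0,1)^d$, let
\[
r_x=\min\{r_0,\operatorname{dist}(x,\omega\setminus\{x\})\},\qquad n_z=\omega(\square_z),\qquad e_z=\sum_{x\in\omega\cap\square_z}r_x^{-s}.
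\]
The Irving--Kirkwood stress is the matrix-valued measure
\[
S=\omega\,\Id-\sum_{\{x,y\}\subset\omega}\nabla\phi(x-y)\otimes(x-y)\,\lambda_{[x,y]},
\]
where $\lambda_{[x,y]}$ is the uniform probability measure on the segment $[x,y]$.

\begin{defi}[solution]
A {\em solution} of \eqref{sde} is a vaguely continuous process $(\omega_t)_{t\ge0}$ of configurations such that, for all $\vartheta\in C_c^\infty(\R^d)$,
\begin{equation}\label{mp}
\int\vartheta\,d\omega_t-\int\vartheta\,d\omega_0-\int_0^t\!\!\int\nabla^2\vartheta:dS(\omega_u)\,du
\end{equation}
is a martingale with quadratic variation $2\int_0^t\int|\nabla\vartheta|^2d\omega_u\,du$.
\end{defi}

Densities of random finite configurations always refer to the measure $\sum_k\frac1{k!}dx_1\cdots dx_k$. Let $Q$ be a stationary point process, with density $p_\Lambda$ in the cube $\Lambda$. Its {\em specific free energy} is
\[
\F(Q)=\sup_\Lambda\frac{\E\log p_\Lambda}{|\Lambda|}+\frac12\,\E\sum_{x\in\omega\cap\square_0}\ \sum_{y\in\omega\setminus\{x\}}\phi(x-y).
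\]
We put $\F(Q)=+\infty$ if some $p_\Lambda$ does not exist or if $\E e_0=\infty$.

Let $Z(D,k)=\frac1{k!}\int_{D^k}\exp\big(-\sum_{i<j}\phi(x_i-x_j)\big)dx$. Under \eqref{H}, the potential is superstable, regular and non-integrably divergent at the origin. We use two classical facts.
\begin{enumerate}[(F1)]
\item There is a continuous convex function $f$ on $[0,\infty)$ with $f(0)=0$ such that, for every parallelepiped $D$, we have $-|\ell D|^{-1}\log Z(\ell D,k)\to f(r)$ as $\ell\to\infty$ and $k/|\ell D|\to r$; see \cite[Section 3.4]{Ru69}. The function $f$ is $C^1$ on $(0,\infty)$; see \cite{Ru70}. Thus the pressure $P(r)=rf'(r)-f(r)$, with $P(0)=0$, is continuous and nondecreasing. Since $dP=r\,df'$, the function $f$ is affine on each level set of $P$.
\item If $Q$ is stationary with intensity $\rho>0$, then $\F(Q)\ge f(\rho)$. In case of equality, $Q$ is a tempered Gibbs measure for $\phi$ with chemical potential $f'(\rho)$. This is the variational principle of \cite{Ge94,Ge95}.
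\end{enumerate}

Next, consider $n$ particles on the torus $\T_N=\R^d/N\Z^d$, $N\in\mathbb N$, where $n$ may be random. We denote their periodic extension by $\omega$ and write
\[
r_i=r_{x_i},\qquad R_a=\sum_{i=1}^n r_i^{-a},\qquad U=\frac12\sum_{i=1}^n\sum_{y\in\omega\setminus\{x_i\}}\phi(x_i-y).
\]
For a law $\mu$ with symmetric density $p=h^2e^{-U}$, let
\[
\F_N(\mu)=N^{-d}\,\E[\log p+U],\qquad I(\mu)=4\sum_n\frac1{n!}\int_{\T_N^n}|\nabla h|^2e^{-U}dx .
\]
The periodic dynamics is $dx_i=-\nabla_iU\,dt+\sqrt2\,dB_i$. For each $n$, it is the symmetric diffusion with invariant measure $e^{-U}dx$. By Lemma \ref{lem:pack} below, $e^{-U}$ vanishes to infinite order at collisions. The collision set therefore has zero capacity and is not reached from an absolutely continuous initial law \cite{FOT}. The laws $\mu_t$ satisfy the entropy inequality (cf.\ \cite[Section 5.2]{BGL})
\begin{equation}\label{diss}
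\F_N(\mu_t)+N^{-d}\int_{t'}^tI(\mu_u)\,du\le\F_N(\mu_{t'}),\qquad 0\le t'\le t .
\end{equation}
The {\em periodic approximations} of a stationary point process $Q_0$ are defined as follows. We restrict $Q_0$ to $[0,N-1)^d$, place the result on $\T_N$, apply a uniform random shift, and run the periodic dynamics.

\begin{theo}\label{th1}
Assume \eqref{H}. Let $Q_0$ be a stationary ergodic point process of intensity $\rho>0$ with $\F(Q_0)<\infty$ and $\E n_0^{\bar m}<\infty$ for some $\bar m>m$. Then the periodic approximations are tight, and each of their limit points is a solution of \eqref{sde} with initial law $Q_0$. For every such solution, the law $Q_t$ of $\omega_t$ is stationary with intensity $\rho$, and
\[
\lim_{t\to\infty}\F(Q_t)=f(\rho).
\]
As $t\to\infty$, the laws $Q_t$ are tight, and every limit point is a stationary tempered Gibbs measure with chemical potential $f'(\rho)$ and intensity $\rho$. If there is only one such measure, then $Q_t$ converges to it.
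\end{theo}

This will follow from a statement which is uniform in the volume. For $\tau>0$, we write $\rho_\tau=e^{\tau\Delta}\omega$ and $S_\tau=e^{\tau\Delta}S$ for the Gaussian averages of density and stress.

\begin{theo}\label{th2}
Assume \eqref{H}. Let $\mu_0^N$ be translation invariant laws on $\T_N$ such that, for some $\rho>0$ and $\bar m>m$,
\begin{equation}\label{A}
\sup_N\big(\F_N(\mu_0^N)+\E n_0^{\bar m}\big)<\infty,\qquad
\lim_{\tau\to\infty}\limsup_{N\to\infty}\E|\rho_\tau(0)-\rho|=0 .
\end{equation}
Then
\begin{equation}\label{main}
\lim_{t\to\infty}\limsup_{N\to\infty}\F_N(\mu^N_t)\le f(\rho).
\end{equation}
If the particle number is deterministic and $\nu_N$ is the canonical Gibbs measure on $\T_N$, then the relative entropy satisfies
\begin{equation}\label{main2}
\lim_{t\to\infty}\limsup_{N\to\infty}N^{-d}H(\mu_t^N\,|\,\nu_N)=0 .
\end{equation}
\end{theo}

\noindent{\it Outline of the proof.} The entropy inequality bounds $R_s$ and the total dissipation (Step 1). We improve this to a bound on $R_{s+\kappa}$ in time average (Step 2). Then we select times of order $T$ at which the dissipation is $o(1/T)$ and the density is still $\rho$ on the scale $\sqrt T$ (Step 3). At these times the system is in local equilibrium (Step 4), its pressure is $P(\rho)$ almost everywhere (Step 5), and its free energy is close to $f(\rho)$ (Step 6). Monotonicity of the free energy extends the last statement to all later times.

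\subsection{Proof of Theorem \ref{th2}}
Constants $c,C>0$ may depend on $d$, $\phi$, $\bar m$ and the bound in \eqref{A}, but not on $N$ or on time. In $\sum_y'$, the point $y$ runs through $\omega$ without the periodic images of $x_i$, and we abbreviate $X=x_i-y$ and $\hat X=X/|X|$. In periodic sums, $z$ runs through one period.

\step{Step 1. The initial estimate.}
The following elementary bounds are proved in the Appendix.

\begin{lem}\label{lem:pack}
For every periodic configuration:
\begin{enumerate}[(i)]
\item $\sum_i\sum_{y\ne x_i}|X|^{-a}\le C_aR_a$ for $a>d$.
\item $n_z^m\le Ce_z$, and $\sum_z|S|(\square_z)^a\le C_a\sum_ze_z^a\le C_aR_{s+(a-1)(s+d)}$ for $a\ge1$.
\item $cR_s-Cn\le U\le CR_s$. The same holds for finite configurations in $\R^d$.
\end{enumerate}
Moreover, $P(r)\le C(1+r^m)$, and for all cubes $\Lambda$,
\begin{equation}\label{Zlow}
-\log Z(\Lambda,k)\le C|\Lambda|\big(1+(k/|\Lambda|)^m\big).
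\end{equation}
\end{lem}

By Jensen's inequality, $\E\log p\ge A\,\E n-e^AN^d$ for every $A\in\R$. Together with (iii), this gives
\begin{equation}\label{coer}
\F_N(\mu)\ge cN^{-d}\E R_s-C,\qquad\text{and likewise}\qquad\F(Q)\ge c\,\E e_0-C .
\end{equation}
Hence \eqref{diss} yields
\begin{equation}\label{init}
\sup_{t\ge0}\E_{\mu_t}R_s+\int_0^\infty I(\mu_t)\,dt\le CN^d .
\end{equation}

We shall use the dissipation through the inequality
\begin{equation}\label{ibp}
\big|\E[\mathbf v\cdot\nabla U-\divv\mathbf v]\big|\le\big(I(\mu)\,\E|\mathbf v|^2\big)^{1/2}.
\end{equation}
For Lipschitz vector fields $\mathbf v$ on $\T_N^n$ which vanish near collisions, this is an integration by parts. It extends to Lipschitz fields with $|\mathbf v\cdot\nabla U|\le C_{N,n}R_s$, provided $\E R_s<\infty$. Indeed, let $\zeta_\delta$ be a Lipschitz function of $\min_ir_i$ which vanishes below $\delta$ and equals $1$ above $2\delta$, with
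\begin{equation}\label{cut}
|\nabla\zeta_\delta|^2\le C\delta^{-2}\mathbf 1\{\min_ir_i\le2\delta\}\le C\delta^{s-2}R_s .
\end{equation}
We apply \eqref{ibp} to $\zeta_\delta\mathbf v$ and let $\delta\to0$, using $s>2$. Finally, for a smooth vector field $v$ on $\T_N$, the definition of $S$ gives
\begin{equation}\label{stress}
\int_{\T_N}\nabla v:dS=\sum_i\big((\divv v)(x_i)-v(x_i)\cdot\nabla_iU\big).
\end{equation}

\step{Step 2. The improved estimate.}
We show that there is $\kappa>0$ such that
\begin{equation}\label{improved}
\frac1T\int_0^T\E_{\mu_t}R_{s+\kappa}\,dt\le CN^d\qquad\text{for all }T\ge1 .
\end{equation}
For $n\ge2$ and a unit vector $\eta$, put
\[
A_i={\sum_y}'|X|^{-s-2},\qquad B_i(\eta)={\sum_y}'|X|^{-s-2}(\hat X\cdot\eta)^2 .
\]
Note that $A_i\ge r_i^{-s-2}$ if $r_i<r_0$. We call particle $i$ {\em flat} if $B_i(\eta)\le\delta_0A_i$ for some $\eta$, where $\delta_0\in(0,1)$ is fixed by the next lemma.

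\begin{lem}\label{lem:flat}
For a suitable $\delta_0$, every law $\mu$ satisfies $\ \E\sum_{i\text{ \rm flat}}A_i\le C\,(I(\mu)+\E R_s)$.
\end{lem}

\begin{proof}
Fix $\eta$ and let $\partial_i=\eta\cdot\nabla_i$. With $r=|X|$, we have
\[
(\eta\cdot\nabla)^2\phi(X)=\big(\varphi''-\varphi'/r\big)(\hat X\cdot\eta)^2+\varphi'/r .
\]
Therefore \eqref{H} gives
\begin{equation}\label{hess}
\partial_i^2U\le C_1B_i(\eta)-c_0A_i+C\sum_{|X|>r_0}|X|^{-q},
\end{equation}
where we may take $C_1\ge c_0$. Summed over $i$, the last term is at most $CR_s$.

Set $\delta_0=c_0/(8C_1)$. Let $\chi_i=\zeta_\delta\,\chi(B_i(\eta)/A_i)$, where $\chi$ is smooth with values in $[0,1]$, equals $1$ on $[0,2\delta_0]$ and vanishes beyond $4\delta_0$. Since $|\nabla_iA_i|+|\nabla_iB_i|\le CA_i/r_i$, \eqref{cut} shows that $\sum_i|\nabla_i\chi_i|^2\le CR_s$. We apply \eqref{ibp} to $\mathbf v_i=\chi_i^2(\partial_iU)\eta$ and obtain
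\[
\E\sum_i\Big(\chi_i^2(\partial_iU)^2-\chi_i^2\partial_i^2U-2\chi_i\,\partial_i\chi_i\,\partial_iU\Big)\le\frac12I+\frac12\E\sum_i\chi_i^2(\partial_iU)^2 .
\]
By Young's inequality, $-\E\sum_i\chi_i^2\partial_i^2U\le\frac12I+2\E\sum_i|\nabla_i\chi_i|^2$. Inserting \eqref{hess} and letting $\delta\to0$, we get
\[
\E\sum_iA_i\mathbf 1\{B_i(\eta)\le2\delta_0A_i\}\le C(I+\E R_s).
\]
As $|B_i(\eta)-B_i(\eta')|\le2|\eta-\eta'|A_i$, it remains to sum over a finite $(\delta_0/2)$-net of directions.
\end{proof}

The other particles are handled by the next lemma, which is the main tool of this step. Its proof is in the Appendix. Let $s_1=d(\bar m-1)>s$.

\begin{lem}\label{lem:OT}
Let $K\ge2$, $T>0$ and $\sigma=e^{T\Delta}\omega_0$, where $\omega_0$ is a configuration of $n$ points on $\T_N$. There is a nonnegative $\Phi\in C^1(\T_N^n)$ such that $\Phi-\frac12|x|^2$ is concave, $|\nabla\Phi|^2\le CnN^2$ and $\Phi(\omega_0)\le dnT$. Moreover, for every configuration and every $\delta<r_0$,
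\begin{equation}\label{gain}
cK\sum_{\substack{i\text{ \rm not flat}\\ \delta/2<r_i\le\delta}}r_i^{-s}\le\nabla\Phi\cdot\nabla U+CK^{2/m}(N^d+R_s)+CK\delta^{-s}(K\delta)^{s_1}\int_{\T_N}\sigma^{\bar m}.
\end{equation}
\end{lem}

We condition on the initial configuration $\omega_0$ and apply It\^o's formula to mollifications of $\Phi$, whose Laplacians are at most $dn$. Almost every path stays in a compact set without collisions, so we may remove the mollification. This yields
\[
\int_0^T\nabla\Phi\cdot\nabla U\,dt\le\Phi(\omega_0)+dnT+M_T\le2dnT+M_T
\]
with a square integrable martingale $M$ starting from $0$. By \eqref{A} and Minkowski's inequality, $\E\int\sigma^{\bar m}\le CN^d$ for $T\ge1$.

Choose $\alpha>0$ with $(1-\alpha)s_1>s$, and take $K=\delta^{-\alpha}$ for small $\delta$. For flat particles with $r_i\le\delta$, we use $r_i^{-s}\le\delta^2A_i$. Then \eqref{gain}, Lemma \ref{lem:flat} and \eqref{init} give
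\[
\frac1T\int_0^T\E\sum_{\delta/2<r_i\le\delta}r_i^{-s}\,dt\le CN^d\big(\delta^{\alpha(1-2/m)}+\delta^{(1-\alpha)s_1-s}+\delta^2\big).
\]
All three exponents are positive. Summation over dyadic $\delta$ proves \eqref{improved}.

\step{Step 3. The choice of times.}
Suppose that \eqref{main} fails. By \eqref{diss}, \eqref{coer} and Helly's theorem, there is a subsequence of sizes $N$ along which $\F_N(\mu_t^N)\to F(t)$ for all $t$, where $F$ is nonincreasing and $F(\infty)>f(\rho)$.

Let $T\ge4$ and $\eps(T)=F(\sqrt T)-F(\infty)+1/T$, so that $\eps(T)\to0$. For large $N$ in the subsequence, \eqref{diss} gives $\int_{\sqrt T}^TI\,dt\le\eps(T)N^d$. With \eqref{init}, it follows that
\begin{equation}\label{length}
\int_0^T\sqrt{I(\mu_t)/N^d}\;dt\le CT^{1/4}+\sqrt{T\eps(T)}=o(\sqrt T).
\end{equation}
Let $\Psi$ be smooth with $|\Psi'|\le1$, and let $G=N^{-d}\int_{\T_N}\Psi(\rho_T)\,dx$. Then $\nabla_iG=v(x_i)$ with the smooth field $v=N^{-d}\nabla e^{T\Delta}\Psi'(\rho_T)$, which satisfies $|v|\le CN^{-d}T^{-1/2}$. By It\^o's formula and \eqref{ibp},
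\[
\Big|\frac d{dt}\E G\Big|\le CT^{-1/2}\sqrt{I(\mu_t)/N^d}.
\]
Letting $\Psi$ approach $|\cdot-\rho|$, we see from \eqref{length} that $\E|\rho_T(0)-\rho|$ changes by $o(1)$ during $[0,T]$.

Now take $T_j\to\infty$, and then $N_j\to\infty$ fast enough. By Chebyshev's inequality and \eqref{improved}, there are $t_j\in[T_j/2,T_j]$ such that the laws $\mu_j=\mu^{N_j}_{t_j}$ satisfy
\begin{equation}\label{good}
\E_jR_{s+\kappa}\le CN_j^d,\qquad T_jN_j^{-d}I(\mu_j)\to0,\qquad\E_j|\rho_{T_j}(0)-\rho|\to0 .
\end{equation}
In addition, $\liminf_j\F_{N_j}(\mu_j)\ge F(\infty)$. We shall derive from \eqref{good} that $\limsup_j\F_{N_j}(\mu_j)\le f(\rho)$ along a subsequence, which is a contradiction.

\step{Step 4. Local equilibrium.}
Along a subsequence, the law of $\omega$ under $\mu_j$ converges to a stationary point process $Q$. It has no multiple points, because $\mu_j(\min_{x\in\square_0}r_x\le\delta)\le C\delta^s$. With $a_0=1+\kappa/(s+d)$, Lemma \ref{lem:pack}(ii) gives
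\begin{equation}\label{mom}
\E_j|S|(\square_0)^{a_0}+\E_jn_0^{ma_0}\le C .
\end{equation}
Thus $Q$ has intensity $\rho$, and $S_\tau(0)$ and $P(\rho_\tau(0))$ are bounded in $L^{a_0}$, uniformly in $j$ and $\tau\ge1$. By Lemma \ref{lem:pack}(i),
\begin{equation}\label{trunc}
\E_j\sum_{x\in\omega\cap\square_0}\ \sum_{0<|x-y|\notin[\delta,1/\delta]}\psi(|x-y|)\le C(\delta^\kappa+\delta^{q-d}).
\end{equation}
The bounds \eqref{mom} and \eqref{trunc} pass to $Q$. After a smooth cutoff of these pairs, energy and stress become continuous functions of $\omega$. Hence the energy per volume converges to that of $Q$, and $(\rho_\tau(0),S_\tau(0))$ converges in law.

\medskip\noindent{\it The conditional laws.}
Let $\Lambda=(-\ell,\ell)^d$ with $\ell\in\mathbb N$, let $k=\omega(\Lambda)$, and let $\xi$ be the configuration outside $\Lambda$. Denote by $U_\Lambda$ the energy of the points in $\Lambda$ and by $W_\Lambda$ their interaction with the rest. Let $\gamma^{k,\xi}$ be the law of $k$ points in $\Lambda$ with density $e^{-U_\Lambda-W_\Lambda}/Z^\xi$. On the torus, $\xi$ consists of the other particles of one period, and $W_\Lambda$ includes all periodic images. Let $p_j^{k,\xi}$ be the conditional law under $\mu_j$. We claim that
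\begin{equation}\label{TV}
\E_j\|p_j^{k,\xi}-\gamma^{k,\xi}\|_{TV}\to0 .
\end{equation}

By translation invariance, the Fisher information of $p_j^{k,\xi}$ relative to $\gamma^{k,\xi}$ has mean $|\Lambda|N_j^{-d}I(\mu_j)\to0$. A point lies within $\delta$ of $\partial\Lambda$ with probability $O(\delta)$. Consequently, the event $\{k\le M,\ \sup_{\Lambda^k}|W_\Lambda|\le M\}$ has probability close to $1$ for large $M$, uniformly in $j$. We work on this event.

The set of collision-free points of $\Lambda^k$ is open, and it is connected since $d\ge2$. Exhaust it by smooth connected relatively compact domains $D$. For large $D$, both $\gamma^{k,\xi}(D^c)$ and the mean of $p_j^{k,\xi}(D^c)$ are small, uniformly in $j$. On $D$, the density of $\gamma^{k,\xi}$ lies between two positive constants depending only on $\Lambda$, $D$ and $M$. Poincar\'e's inequality on $D$ therefore shows that $(dp_j^{k,\xi}/d\gamma^{k,\xi})^{1/2}$ is close to a constant in $L^2(D)$. This constant is close to $1$, and \eqref{TV} follows.

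The points outside a ball of radius $L$ contribute at most $Ck\sum_{|y|>L}|y|^{-q}$ to $W_\Lambda$. This tends to zero in probability as $L\to\infty$, uniformly in $j$. If these points are omitted, $\gamma^{k,\xi}$ becomes a $Q$-almost surely continuous function of $\omega$ in total variation. Thus $(\omega,\gamma^{k,\xi})$ converges in law, and \eqref{TV} shows that $\gamma^{k,\xi}$ is the conditional law under $Q$.

\medskip\noindent{\it The virial identity.}
By the mean ergodic theorem, $\rho_\tau(0)\to\bar\rho$ and $S_\tau(0)\to\bar S$ in $L^1(Q)$ as $\tau\to\infty$, with shift invariant random limits. Pairs with difference $X$ which are not contained in $\Lambda$ contribute a relative error $1-|\Lambda\cap(\Lambda-X)|/|\Lambda|$ to averages over $\Lambda$. By dominated convergence, we also have in $L^1(Q)$, as $\ell\to\infty$,
\begin{equation}\label{erg}
\frac k{|\Lambda|}\to\bar\rho,\qquad\frac{W_\Lambda}{|\Lambda|}\to0,\qquad
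-\frac1{|\Lambda|}\sum_{\{x,y\}\subset\Lambda}\nabla\phi(x-y)\otimes(x-y)\to\bar S-\bar\rho\,\Id .
\end{equation}
Likewise, $|\Lambda|^{-1}\sum_{\{x,y\}\subset\Lambda}\psi(|x-y|)$ has a finite limit $\bar\psi$. For fixed $\beta<1$, we restrict the integral defining $Z^\xi$ to $(\beta\Lambda)^k$ and get
\begin{equation}\label{Zxi}
\log Z^\xi\ge\log Z(\beta\Lambda,k)-C_\beta k\sum_{y\in\xi}|y|^{-q}.
\end{equation}
By \eqref{mom}, the last term has mean $O(|\Lambda|\ell^{d-q})$.

Let $A$ be a matrix, $M=\Id+\eps A$ with small $\eps>0$, and $J=\det M$. Let $U^M_\Lambda$ be the energy for the potential $\phi(M\,\cdot)$. A change of variables gives
\[
\E_Q\big[e^{U_\Lambda+W_\Lambda-U_\Lambda^M}\,\big|\,k,\xi\big]=J^{-k}Z(M\Lambda,k)/Z^\xi .
\]
So, with probability at least $1-e^{-\ell}$,
\[
U_\Lambda^M-U_\Lambda\ge W_\Lambda+k\log J-\log Z(M\Lambda,k)+\log Z^\xi-\ell .
\]
By \eqref{H}, $\phi(MX)-\phi(X)\le\eps\nabla\phi(X)\cdot AX+C_A\eps^2\psi(|X|)$. Divide by $|\Lambda|$, let $\ell\to\infty$ and then $\beta\to1$. Using (F1), \eqref{erg} and \eqref{Zxi}, we find almost surely
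\[
-\eps A:(\bar S-\bar\rho\,\Id)+C_A\eps^2\bar\psi\ge\bar\rho\log J+Jf(\bar\rho/J)-f(\bar\rho).
\]
At first order in $\eps$, this reads $A:\bar S\le P(\bar\rho)\operatorname{tr}A$. As $A$ is arbitrary, $\bar S=P(\bar\rho)\Id$. By the $L^{a_0}$ bounds, we conclude that for fixed $a\in(1,a_0)$,
\begin{equation}\label{oneblock}
\lim_{\tau\to\infty}\lim_{j\to\infty}\E_j\big|S_\tau(0)-P(\rho_\tau(0))\Id\big|^a=0 .
\end{equation}

\step{Step 5. The pressure is uniform.}
We prove that
\begin{equation}\label{press}
P(\bar\rho)=P(\rho)\qquad Q\text{-almost surely.}
\end{equation}
Write $N=N_j$ and $T=T_j$, and let $H_t$ be the heat kernel of $\T_N$. For fixed $\tau\ge1$, define
\[
\Theta(r)=\frac r{1+r},\qquad g=\Theta(\rho_\tau),\qquad V=\int_0^T\nabla e^{t\Delta}g\,dt,\qquad v=e^{\tau\Delta}V .
\]
Then $|v|\le C\sqrt T$ and $\divv V=e^{T\Delta}g-g$. Since $0\le g\le1$, the Calder\'on--Zygmund inequality bounds $N^{-d}\int|\nabla V|^{a'}$ by a constant, where $a'=a/(a-1)$.

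We apply \eqref{ibp} to $\mathbf v_i=v(x_i)$. The field $v$ itself depends on $x_i$ through $g$, and $\|\nabla_ig\|_{L^1}\le\|\nabla H_\tau\|_{L^1}\le C\tau^{-1/2}$. The corresponding contribution to $\divv\mathbf v$ is, for each particle, at most
\[
C\tau^{-1/2}\int_0^T\|\nabla H_{t+\tau}\|_\infty\,dt\le C\tau^{-d/2}.
\]
Thus \eqref{stress} and translation invariance give
\[
\big|\E_j[\nabla V(0):S_\tau(0)]\big|\le C\tau^{-d/2}+C\sqrt{TN^{-d}I(\mu_j)} .
\]
By \eqref{oneblock} and H\"older's inequality, we may replace $S_\tau$ by $P(\rho_\tau)\Id$. Put
\[
D(b,b')=(P(b)-P(b'))(\Theta(b)-\Theta(b'))\ge0,\qquad\bar D=\int_{\T_N} H_T(y)\,D(\rho_\tau(0),\rho_\tau(y))\,dy .
\]
By symmetry, $\E_j\bar D=-2\E_j[P(\rho_\tau(0))\divv V(0)]$. Hence \eqref{good} implies
\begin{equation}\label{twoblock}
\lim_{\tau\to\infty}\limsup_{j\to\infty}\E_j\bar D=0 .
\end{equation}
On the other hand, $Y:=\int H_T(y)\rho_\tau(y)\,dy=(e^{\tau\Delta}\rho_T)(0)$ tends to $\rho$ in $L^1$, again by \eqref{good}.

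Let $\delta>0$. On the event $P(\rho_\tau(0))\ge P(\rho)+2\delta$, choose $\rho^+>\rho$ with $P(\rho^+)=P(\rho)+\delta$. Then $D(\rho_\tau(0),b)\ge c_\delta>0$ for all $b\le\rho^+$, and therefore
\[
Y\ge\rho^+-C_\delta\bar D .
\]
On the event $P(\rho_\tau(0))\le P(\rho)-2\delta$, choose $\rho^-<\rho$ with $P(\rho^-)=P(\rho)-\delta$. In the same way, for every $M$,
\[
Y\le\rho^-+C_\delta M\bar D+\int H_T(y)\rho_\tau(y)\mathbf 1\{\rho_\tau(y)>M\}\,dy .
\]
The last integral has mean at most $C/M$ by \eqref{mom}. In view of \eqref{twoblock}, the probabilities of both events tend to zero as $j\to\infty$ and then $\tau\to\infty$. This proves \eqref{press}. Since $f$ is affine on the level sets of $P$ and $\E_Q\bar\rho=\rho$, it follows that
\begin{equation}\label{affine}
\E_Qf(\bar\rho)=f(\rho).
\end{equation}

\step{Step 6. The free energy.}
The free energy is only lower semicontinuous, so an upper bound needs a further argument. Divide $\T_N$ into cells $\mathsf c$ of side $\eps$, where $1/\eps\in\mathbb N$, and let $\mathbf n=(n_{\mathsf c})$ be the occupation numbers. Let $\tilde p$ be the average of the density $p$ over the configurations with given $\mathbf n$. If $\mathsf H$ denotes Shannon entropy, then
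\[
\E\log\tilde p=-\mathsf H(\mathbf n)+\E\sum_{\mathsf c}\log\big(n_{\mathsf c}!\,\eps^{-dn_{\mathsf c}}\big).
\]
The following lemma is proved in the Appendix.

\begin{lem}\label{lem:disc}
Every law $\mu$ satisfies $\ \E\log(p/\tilde p)\le C\eps^{1/4}(I(\mu)+\E R_s)$.
\end{lem}

Place $\lfloor N/2\ell\rfloor^d$ disjoint integer translates of $\Lambda$ in $\T_N$. Conditioning reduces Shannon entropy, so the chain rule and translation invariance give
\[
\mathsf H(\mathbf n)\ge\lfloor N/2\ell\rfloor^d\;\E_j\mathsf H(p_j^{k,\xi}).
\]
Here $\mathsf H(p_j^{k,\xi})$ is the entropy of the occupation numbers in $\Lambda$ under $p_j^{k,\xi}$. For given $k$, these numbers take finitely many values. Hence Step 4 and Fatou's lemma yield $\liminf_j\E_j\mathsf H(p_j^{k,\xi})\ge\E_Q\mathsf H(\gamma^{k,\xi})$. All other terms converge by \eqref{mom} and \eqref{trunc}. We obtain
\[
\limsup_j\F_{N_j}(\mu_j)\le C\eps^{1/4}+\frac1{|\Lambda|}\E_Q\Big[-\mathsf H(\gamma^{k,\xi})+\sum_{\mathsf c\subset\Lambda}\log\big(n_{\mathsf c}!\,\eps^{-dn_{\mathsf c}}\big)+U_\Lambda+\frac12W_\Lambda\Big].
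\]
By Jensen's inequality, the first two terms in the bracket have mean at most
\[
\E_Q\log\gamma^{k,\xi}=-\E_Q[U_\Lambda+W_\Lambda+\log Z^\xi].
\]
Letting $\eps\to0$, we arrive at
\[
\limsup_j\F_{N_j}(\mu_j)\le-|\Lambda|^{-1}\E_Q\big[\log Z^\xi+\tfrac12W_\Lambda\big].
\]
Now insert \eqref{Zxi}, let $\ell\to\infty$ and then $\beta\to1$. By \eqref{Zlow} and \eqref{mom}, the positive parts of $-|\Lambda|^{-1}\log Z(\beta\Lambda,k)$ are uniformly integrable. So (F1), \eqref{erg} and \eqref{affine} give
\[
\limsup_j\F_{N_j}(\mu_j)\le\E_Qf(\bar\rho)=f(\rho).
\]
This is the contradiction announced in Step 3, and \eqref{main} is proved.

\medskip
For \eqref{main2}, we record a semicontinuity property. Consider translation invariant laws on growing tori, or stationary point processes, with bounded free energy. By \eqref{coer} and Lemma \ref{lem:pack}(ii), they are tight and $n_0^2$ is uniformly integrable. If they converge to $Q$, then their intensities converge to that of $Q$, and
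\begin{equation}\label{lsc}
\F(Q)\le\text{the lower limit of their free energies.}
\end{equation}
Indeed, $\E\log p_\Lambda+|\Lambda|$ is the relative entropy with respect to the unit Poisson process, so it is nonnegative, superadditive and lower semicontinuous. The positive part of the energy is lower semicontinuous by Fatou's lemma. Its negative part converges, because $\varphi\ge-C(1+r)^{-q}$.

The measure $\nu_N$ minimizes $\F_N$ for the given particle number. Hence \eqref{lsc} and (F2) give $\liminf_N\F_N(\nu_N)\ge f(\rho)$. Since $N^{-d}H(\mu_t^N|\nu_N)=\F_N(\mu^N_t)-\F_N(\nu_N)$, \eqref{main2} follows from \eqref{main}.\hfill$\Box$

\subsection{Proof of Theorem \ref{th1}}
The initial laws $\mu_0^N$ of the periodic approximations satisfy \eqref{A}. In fact, the random shift does not increase $\E\log p$, by convexity. Restriction and periodization do not decrease any $r_x$, because the periodic copies are at distance at least $1$. So the energy per volume is bounded by Lemma \ref{lem:pack}(iii). The moment bound is inherited from $Q_0$. Finally, $\mu_0^N$ converges locally to $Q_0$, and the second condition in \eqref{A} is the ergodic theorem.

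By \eqref{stress} and It\^o's formula, the periodic processes satisfy \eqref{mp}, with the stated quadratic variation, as soon as $N$ is large compared with the support of $\vartheta$. By \eqref{improved}, the bounds \eqref{mom} and \eqref{trunc} hold in time average on every interval $[0,T]$ with $T\ge1$. The drift in \eqref{mp} and the derivative of the quadratic variation are therefore bounded in $L^{a_0}$ with respect to time and probability. This implies tightness of $t\mapsto\int\vartheta\,d\omega_t$ in $C[0,T]$ for every $\vartheta$, hence tightness of the processes. The cutoff argument following \eqref{trunc} allows us to pass to the limit in \eqref{mp}, and \eqref{mom} provides the required uniform integrability. Multiple points do not occur in the limit at any fixed time, by \eqref{init}; at exceptional times $\omega_t$ is understood as a counting measure. Thus every limit point is a solution.

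For such a solution, $Q_t$ is a limit of the laws $\mu_t^N$. It is stationary with intensity $\rho$. By (F2) and \eqref{lsc},
\[
f(\rho)\le\F(Q_t)\le\limsup_N\F_N(\mu_t^N).
\]
Theorem \ref{th2} now gives $\F(Q_t)\to f(\rho)$. By \eqref{lsc} again, the laws $Q_t$ are tight, and every limit point as $t\to\infty$ has intensity $\rho$ and free energy $f(\rho)$. It is a Gibbs measure with chemical potential $f'(\rho)$ by (F2).\hfill$\Box$

\begin{rem}
\begin{enumerate}
\item Suppose that the stationary Gibbs measures at chemical potential $f'(\rho)$ are the mixtures of two ergodic phases with densities $\rho_1<\rho<\rho_2$. Then exactly one of them has intensity $\rho$. So $Q_t$ converges to the mixture in which the denser phase has weight $(\rho-\rho_1)/(\rho_2-\rho_1)$, which is the lever rule.
\item Ergodicity of $Q_0$ is used only to ensure that its spatial mean density is deterministic. This assumption cannot be dropped, since a mixture of equilibria at different pressures does not relax.
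\item We do not prove uniqueness for the martingale problem \eqref{mp}. Theorem \ref{th1} applies to all solutions which are limits of the periodic systems. The proof uses compactness in Step 4 and gives no rate of convergence.
\end{enumerate}
\end{rem}

\section{Appendix}
We write $\langle k\rangle=1+|k|$ for $k\in\Z^d$.

\subsection{Proof of Lemma \ref{lem:pack}}
Assign each pair to an endpoint $x$ with the smaller value of $r_x$. The partners of $x$ are then at distance at least $r_x$ from $x$ and from each other. Summation over dyadic shells gives (i). It also shows that, for $x\in\square_z$, the partners in $\square_{z+k}$ satisfy
\[
\sum_y\psi(|x-y|)\le Cr_x^{-s}\langle k\rangle^{-q}.
\]
The corresponding segments meet at most $C\langle k\rangle$ unit cubes, and each segment gives mass at most $C/\langle k\rangle$ to each of them. Since $q>d$ and $n_z\le e_z$, Young's convolution inequality yields $\sum_z|S|(\square_z)^a\le C\sum_ze_z^a$.

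For $n_z\ge1$, consider the power means $M_t=(n_z^{-1}\sum_{x\in\square_z}r_x^{-t})^{1/t}$, which increase with $t$. The balls $B(x,r_x/2)$ are disjoint, so $n_z\le CM_{-d}^d\le CM_t^d$ for all $t>0$. Hence $n_z^m\le Cn_zM_s^s=Ce_z$. With $t=s+(a-1)(s+d)$, we also get $e_z^a=n_z^aM_s^{sa}\le Cn_zM_t^t$. This proves (ii).

The upper bound in (iii) follows from (i). For the lower bound, \eqref{H} gives $\varphi(r)\ge cr^{-s}$ below some $r_1\in(0,r_0)$. Pairs at distance below $r_1$ thus contribute at least $cR_s-Cn$. The other pairs contribute at least $-C\sum_zn_z^2$, which is absorbed because $m>2$ and $n_z^m\le Ce_z$. The same arguments apply to finite configurations.

For \eqref{Zlow}, divide $\Lambda$ into $\lceil k^{1/d}\rceil^d$ equal cubes. In $k$ of them, place one particle in the concentric cube of half the side. With $r=k/|\Lambda|$, the energy is at most $Ck(1+r^{s/d})$, and the available volume is at least $(c/r)^k$. This gives \eqref{Zlow}. Finally, $f(r)\ge-C(1+r)$ by (iii), so convexity yields $P(r)\le f(2r)-2f(r)\le C(1+r^m)$.\hfill$\Box$

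\subsection{Proof of Lemma \ref{lem:OT}}
{\it The functional.} Let $\theta=1/K$. We call $\pi=(\pi_1,\dots,\pi_n)$ admissible if the $\pi_i$ are probability measures on $\R^d$ with finite second moments and the projection of $\sum_i\pi_i$ to $\T_N$ is $\sigma\,dz$. With $b_i=\int z\,d\pi_i$, define
\begin{align*}
\Phi(x)&=\min_\pi\frac12\sum_i\Big[(1-\theta)\int|z-x_i|^2d\pi_i+\theta|b_i-x_i|^2\Big]\\
&=\min_\pi\frac12\sum_i\Big[|b_i-x_i|^2+(1-\theta)\int|z-b_i|^2d\pi_i\Big].
\end{align*}
Minimizers exist by tightness. The first expression is convex in $\pi$ and strictly convex in $b$. So the optimal $b$ is unique and, by compactness, continuous in $x$. The second expression then shows that $\Phi-\frac12|x|^2$ is concave and $C^1$, with
\[
\nabla_i\Phi=x_i-b_i .
\]
The function $\Phi$ is periodic. Taking for $\pi_i$ the measure $\sigma/n$ on a period cube around $x_i$, we get $|\nabla\Phi|^2\le2\Phi\le CnN^2$. Taking Gaussians centered at the points of $\omega_0$, we get $\Phi(\omega_0)\le dnT$.

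\medskip\noindent{\it A convex potential.} Fix $x$ and a minimizer $\pi$, and define $y_i$ by $x_i=(1-\theta)y_i+\theta b_i$. The first variation shows that $\pi$ minimizes $\sum_i\int|z-y_i|^2d\pi_i$ among admissible families. By Kantorovich duality on $\T_N$ (see \cite[Theorem 5.10]{Vil}), there are numbers $a_i$ such that the convex function
\[
\Gamma(z)=\max_{i,\;k\in\Z^d}\Big[z\cdot(y_i+Nk)-\tfrac12|y_i+Nk|^2+a_i\Big]
\]
satisfies $y_i\in\partial\Gamma(z)$ for all $z\in\operatorname{supp}\pi_i$. The set of $z$ with this property is closed and convex, so it contains $b_i$. Note that $\Gamma-\frac12|z|^2$ is periodic.

Let $u$ be the Legendre transform of $(1-\theta)\Gamma+\frac\theta2|z|^2$. Then $u$ is convex, $\nabla u$ is $K$-Lipschitz, $\nabla u-\mathrm{id}$ is periodic, and $\nabla u(x_i)=b_i$. For $y\in\omega$, put
\[
b'=\nabla u(y),\qquad w=b_i-b' .
\]
Then $X\cdot w\ge0$ by convexity. Symmetrization over pairs, \eqref{H} and Lemma \ref{lem:pack}(i) give
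\begin{equation}\label{sym}
\nabla\Phi\cdot\nabla U=\frac12\sum_i{\sum_y}'\frac{\varphi'(|X|)}{|X|}\,X\cdot(X-w)\ge c\sum_iG_i-CR_s-CL,
\end{equation}
where
\[
G_i={\sum_y}'|X|^{-s-2}X\cdot w\ge0,\qquad L=\sum_i\sum_{|X|>r_0}|X|^{-q-1}|w| .
\]

\medskip\noindent{\it The distant pairs.} Let $o_z$ be the diameter of $\nabla u(\overline{\square_z})$, and let $B_z$ be the concentric ball of radius $3d$. Then $o_z\le C\int_{B_z}\Delta u$. To see this, subtract the tangent plane at the center, so that $u\ge0$. The spherical mean $\bar u(t)$ is convex with $\bar u(0)=0$, hence $\bar u(3d)\le3d\,\bar u'(3d)=C\int_{B_z}\Delta u$. Subharmonicity bounds $u$ by $C\bar u(3d)$ on the ball of radius $2d$, and convexity then bounds $\nabla u$ on the cube. By periodicity, it follows that $\sum_zo_z\le CN^d$.

Let $o_{z,k}$ be the supremum of $|\nabla u(x)-\nabla u(y)|$ over $x\in\square_z$ and $y\in\square_{z+k}$. The Lipschitz bound and a chain of adjacent cubes give
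\[
o_{z,k}\le CK\langle k\rangle,\qquad\sum_zo_{z,k}\le C\langle k\rangle N^d .
\]
With $M=K^{1/m}$, we have $n_zn_{z+k}\le M^2+M^{2-m}(n_z^m+n_{z+k}^m)$. Therefore
\begin{equation}\label{far}
L\le C\sum_k\langle k\rangle^{-q-1}\sum_zn_zn_{z+k}\,o_{z,k}\le CK^{2/m}(N^d+R_s).
\end{equation}

\medskip\noindent{\it The gain.} The measure $\pi_i$ has density at most $\sigma$. Define $m_i$ by $m_i^{\bar m-1}=4\int\sigma^{\bar m-1}d\pi_i$. Then $\pi_i(\sigma>m_i)\le\frac14$. So, for $\lambda_i=c\,m_i^{-1/d}$ with a small constant $c$,
\begin{equation}\label{spread}
\pi_i(|z-b_i|\ge\lambda_i)\ge\frac12,\qquad\sum_i\lambda_i^{-s_1}\le C\int_{\T_N}\sigma^{\bar m}.
\end{equation}
Let $\varpi_i$ be the law of the direction $(z-b_i)/|z-b_i|$ under $\pi_i$, conditioned on $|z-b_i|\ge\lambda_i$.

For $y\in\omega$, we have $(y-\theta b')/(1-\theta)\in\partial\Gamma(b')$. Put $\Xi=X-\theta w$. Monotonicity of $\partial\Gamma$ gives $\Xi\cdot(z-b')\ge0$ on $\operatorname{supp}\pi_i$. This nonnegative function of $z$ has mean $\Xi\cdot w$, so its mean absolute deviation is at most $2\,\Xi\cdot w$. For $0<\lambda\le\lambda_i$, we deduce
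\[
2\,\Xi\cdot w\ge\int|\Xi\cdot(z-b_i)|\,d\pi_i\ge\frac\lambda2\Big(\int|X\cdot\eta|\,d\varpi_i(\eta)-\theta|w|\Big).
\]
Since $X\cdot w=\Xi\cdot w+\theta|w|^2$ and $|X\cdot\eta|\ge r_i(\hat X\cdot\eta)^2$, it follows that
\[
X\cdot w\ge\frac{\lambda r_i}4\int(\hat X\cdot\eta)^2d\varpi_i(\eta)-\frac{\theta\lambda^2}{64}.
\]
Suppose that particle $i$ is not flat, that $r_i<r_0$ and that $\lambda_i\ge Kr_i$. We take $\lambda=\delta_0Kr_i$, multiply by $|X|^{-s-2}$ and sum over $y$. This yields
\[
G_i\ge\Big(\frac14-\frac1{64}\Big)\delta_0^2Kr_i^2A_i\ge cKr_i^{-s}.
\]
The remaining particles in the sum in \eqref{gain} satisfy $\lambda_i<K\delta$. By \eqref{spread}, their number is at most $C(K\delta)^{s_1}\int\sigma^{\bar m}$. Together with \eqref{sym} and \eqref{far}, this proves \eqref{gain}.\hfill$\Box$

\subsection{Proof of Lemma \ref{lem:disc}}
Condition on $n$ and on the cell of each labelled particle. Then $\E\log(p/\tilde p)$ is the mean relative entropy with respect to a product of uniform measures. By tensorization of entropy (cf.\ \cite[Proposition 5.2.7]{BGL} and its proof), it is at most $\sum_i\E\int p_i\log p_i$. Here $p_i$ is the conditional density of $x_i$, given its cell and all other particles, and the cell is rescaled to the unit cube.

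Fix the other particles and let
\[
F_i=1+{\sum_y}'\frac{\psi(|X|)}{|X|}.
\]
We have $|\nabla_iU|\le CF_i$ and $|\nabla_iF_i|\le CF_i^2$. Moreover, $\sum_iF_i^{1/2}\le CR_s$ by Lemma \ref{lem:pack}(i). Set $u=\sqrt{p_i}/(1+\eps F_i)$. In the rescaled variables,
\[
\|\nabla u\|_2\le\eps\sqrt{I_i}+C\Big(\int p_i\min(1,\eps F_i)^2\Big)^{1/2},
\]
where $I_i$ is the conditional mean of $|\nabla_i\log h^2|^2$ in the original variables. Thus $\E\sum_iI_i=I(\mu)$. Finitely many points are removable for $H^1$ when $d\ge2$, so $u$ belongs to $H^1$ of the cube.

By Jensen's inequality,
\[
\int p_i\log p_i\le d\log\int u^{2+2/d}+(2d+2)\int p_i\log(1+\eps F_i).
\]
The Sobolev--Poincar\'e inequality gives $\|u\|_{2+2/d}\le1+C\|\nabla u\|_2$. Since $\min(1,t)^2+\log(1+t)\le C\sqrt t$ and $F_i\ge1$, we obtain
\[
\int p_i\log p_i\le C\eps^{1/4}\Big(I_i+\int p_iF_i^{1/2}\Big).
\]
It remains to sum over $i$ and take expectations.\hfill$\Box$

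\end{document}
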